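# Serve the shortest queue in networks and Walsh reflected Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study open multiclass Markovian queueing networks in which every station gives priority to its shortest nonempty queue. For one station, Atar and Cohen showed that the heavy traffic limit is a Walsh Brownian motion. We prove the limit theorem for networks. The limit is a new diffusion on a union of orthants, one for each choice of a dominant class at every station. In each orthant it is a Brownian motion whose coefficients depend on the orthant. On a face it is pushed obliquely and selects the next orthant at random. We prove that this process is unique in law, with no condition at the corners. The selection probabilities are expressed through one regeneration cycle of an auxiliary network.

The main hypotheses, a matrix condition and collapse at the fluid scale, parallel those of the Bramson–Williams theory of conventional limits. We verify them for all feedforward networks and for an explicit open class of networks with feedback.

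**AMS subject classification:** 60F17, 60K25, 60J60, 60J55, 90B15

**Keywords:** Serve the shortest queue, multiclass networks, heavy traffic, Walsh Brownian motion, oblique reflection, uniqueness in law

## 1 Introduction

Under *serve the shortest queue* (SSQ), a server works on the nonempty class with the least backlog. The rule has been proposed for packet scheduling because it favors smooth flows without having to identify them; see [10] and the references in [1]. Atar and Cohen [1] found its heavy traffic limit at a single Markovian station. One class holds almost all the work, and the identity of this *dominant* class is drawn afresh whenever the station empties. The limit is a Walsh Brownian motion (WBM) [2, 22]. Their argument shows that the angular distribution exists but does not identify it.

This paper treats networks of such stations. The conventional theory, developed by Reiman [18], Peterson [17], Bramson [5] and Williams [23, 24], rests on two hypotheses. One is a condition on a reflection matrix. The other is state space collapse, which makes the queue lengths a fixed linear function of the workloads. The limit is then a semimartingale reflected Brownian motion (SRBM) in an orthant. Limits outside this framework, such as those of [1, 12], have been found for particular systems.

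SSQ networks collapse onto a nonconvex union of orthants. The dominant class at one station affects the traffic sent to the others. Hence the covariance and the reflection directions of the workload change whenever a new dominant class is drawn, and the workloads cannot be analyzed first with the dominant classes added afterwards. We define a process, the *Walsh reflected Brownian motion*, that describes both together. We prove that it is well defined and is the heavy traffic limit, under analogues of the two conventional hypotheses and a mild condition on the routes. To our knowledge, no diffusion limit was previously known for SSQ with more than one station. For one station, the result includes a formula for the angular distribution, whose characterization is posed as a problem in [1].

Related work on the limit process covers several special geometries. Pavlyukevich and Pilipenko [16] obtain WBM from perturbed walks on rays. Bogdanskii, Pavlyukevich and Pilipenko [4] treat multidimensional walks with one membrane, where the limit has a skew coordinate and a tangential push. Brownian motion on Euclidean and cubical complexes is studied in [6, 15]; there the gluing is symmetric and faces of codimension two are avoided. Obliquely reflected processes can hit such faces [21], and we do not exclude this. Uniqueness for SRBM in one orthant is due to Taylor and Williams [20].

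The proof has three ingredients. All three use auxiliary networks in which the dominant classes of some stations are given an infinite supply of jobs.

The first is tightness. It follows from an oscillation inequality in the spirit of [23], and from moment bounds obtained by sampling at state-dependent times as in [9].

The second is the behavior on a face. There the auxiliary network is a recurrent Markov chain with no stationary regime to average over. We show that the expected time per cycle during which no class is clearly dominant is finite, even after polynomial weighting. The law of large numbers over cycles then gives the angular distribution.

The third is uniqueness, proved by induction on codimension as in [20]. The law with which the process leaves a corner is determined by an ergodic property of a killed Markov chain. This idea comes from Bass and Pardoux [3] and Kwon and Williams [14]. We use it in a Doeblin form related to [7, 8], and verify the required bounds across the different orthants. From [1] we also take the reduction to exactly critical rates by a change of measure, and the Lyapunov function used for networks with feedback.

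Section 2 gives the model and the results, Section 3 the proofs, and Section 4 some remarks.

### Notation

Write $[n]=\{1,\dots,n\}$, $e_k$ for the coordinate vectors, $e_0=0$, and $|x|$ for the $\ell_1$ norm. Let $\operatorname{osc}(f,\mathcal T)=\sup_{s,t\in\mathcal T}|f(t)-f(s)|$. Convergence in law, denoted by $\Rightarrow$, refers to the Skorohod topology. A sequence is *$\mathcal C$-tight* if it is tight and its limit points are continuous. Positive constants $c,C$ may change from line to line. Standard facts of stochastic calculus are used as in [19].

## 2 Setting and result

### 2.1 Serve-the-shortest-queue networks in heavy traffic

There are $J$ stations and $N$ classes. Station $j$ serves a nonempty set of classes $\mathcal C_j$, and these sets partition $[N]$. Let $s(k)$ be the station of class $k$.

Class $k$ has Poisson external arrivals of rate $\alpha_k\ge0$ and exponential service times of mean $m_k=1/\mu_k$. After service a class-$k$ job joins class $l$ with probability $P_{kl}$, and leaves with probability $P_{k0}=1-\sum_{l\in[N]}P_{kl}$. The matrix $P=(P_{kl})_{k,l\in[N]}$ has spectral radius less than one. We assume that $\lambda=(\mathrm{Id}-P^\top)^{-1}\alpha$ has positive entries and that every station is critically loaded:
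$$
\sum_{k\in\mathcal C_j}\rho_k=1,\quad j\in[J],\qquad\text{where }\rho_k=\lambda_km_k .
$$

Fix weights $w_k>0$. In state $x\in\mathbb Z_+^N$, the *length* of queue $k$ is $w_kx_k$. The choice $w=m$ compares nominal workloads, and $w\equiv1$ compares job counts. Each station preemptively serves its shortest nonempty queue. If a set $\mathcal K$ of queues is tied, effort is split according to a given probability vector $p^{\mathcal K}$. Let $u_k(x)$ be the effort given to class $k$.

The vector $Q$ of job counts is a Markov chain. Its events, indexed by $a$, have jumps and rates
$$
(\Delta_a,\gamma_a(x))=(e_k,\ \alpha_k)\qquad\text{or}\qquad(e_l-e_k,\ \mu_kP_{kl}u_k(x)),\quad l\in[N]\cup\{0\}.
$$
Let $\bar\gamma_a$ be the rate obtained by replacing $u_k(x)$ with $\rho_k$, and discard the events with $\bar\gamma_a=0$. Let $M_a$ be the compensated counting process of event $a$, and put $M=\sum_a\Delta_aM_a$. With $A=(\mathrm{Id}-P^\top)\operatorname{diag}(\mu)$, so that $A\rho=\alpha$,
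$$
Q(t)=Q(0)+\alpha t-A\int_0^tu(Q(s))\,ds+M(t).\tag{2.1}
$$
Define the $J\times N$ matrix $H_{jk}=\sum_{l\in\mathcal C_j}(A^{-1})_{lk}$. This is the expected work that a class-$k$ job still requires from station $j$. If $I_j$ is the cumulative idle time of station $j$, then
$$
HQ(t)=HQ(0)+HM(t)+I(t).\tag{2.2}
$$

We call this the *critical network*. The $r$-th network $Q^r$ has the same routing and the same allocation $u$. Its rates satisfy
$$
r(\alpha^r-\alpha)\to\hat\alpha,\qquad r(\mu^r-\mu)\to\hat\mu,
$$
with $\alpha^r_k=0$ whenever $\alpha_k=0$. Put $\hat Q^r(t)=r^{-1}Q^r(r^2t)$ and
$$
b=H\big(\hat\alpha-(\mathrm{Id}-P^\top)\operatorname{diag}(\hat\mu)\rho\big),\qquad 
\Gamma=\sum_a\bar\gamma_a(H\Delta_a)(H\Delta_a)^\top .
$$
The matrix $\Gamma$ is positive definite. Indeed, $H$ has rank $J$, and the $\Delta_a$ span $\mathbb R^N$ because the exit can be reached from every class.

### 2.2 Walsh reflected Brownian motion

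The state space is
$$
\mathcal S=\{x\in\mathbb R_+^N:\text{ at most one class of each station has }x_k>0\}.
$$
A *partial labeling* $\beta$ consists of a set $B\subset[J]$ and a class $\beta_i\in\mathcal C_i$ for each $i\in B$. Stations in $B$ and the classes $\beta_i$ are called *frozen*. The other stations are *active*. If $s(k)$ is active, $\beta\cup k$ denotes the labeling that also freezes $k$. Put $H_\beta=(H_{i,\beta_{i'}})_{i,i'\in B}$, with the convention $\det H_\emptyset=1$. We assume throughout:

**(A1)** $\det H_\beta>0$ for every partial labeling $\beta$.

A *face* is a partial labeling $\varphi$ with exactly one active station, say $j$. By (A1) there is a unique $h^\varphi\in\mathbb R^J$ with $h^\varphi_j=1$ such that $v^\varphi=H^\top h^\varphi$ vanishes on the frozen classes. Schur's formula gives
$$
v^\varphi_k=\det H_{\varphi\cup k}/\det H_\varphi>0,\qquad k\in\mathcal C_j .
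$$
Suppose that each face $\varphi$ carries a probability vector $q^\varphi$ on the classes of its active station.

**Definition 2.1.** A *Walsh reflected Brownian motion* with data $(H,b,\Gamma,q)$ is a continuous adapted pair $(Q,X)$ on a filtered probability space with the following properties. The process $Q$ takes values in $\mathcal S$. The process $X$ is a $J$-dimensional Brownian motion for the filtration, starting at $0$, with drift $b$ and covariance $\Gamma$. Almost surely:

**(W1)** The process $Y=HQ-HQ(0)-X$ is nondecreasing, and $Y_j$ is constant on every interval on which station $j$ is nonempty.

**(W2)** For every face $\varphi$ with active station $j$, every $k\in\mathcal C_j$, and every interval $[s,t]$ on which $Q_{\varphi_i}>0$ for all $i\ne j$,
$$
v_k^\varphi\big(Q_k(t)-Q_k(s)\big)=\int_s^t\mathbf 1_{\{Q_k>0\}}\,d(h^\varphi\cdot X)+q^\varphi_k\big(Y_j(t)-Y_j(s)\big).
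$$

A complete labeling $\ell$ specifies an orthant of $\mathcal S$. In its interior, (W1) says that the nonzero coordinates move as $H_\ell^{-1}X$. Condition (W2) is the equation of a WBM with angular distribution $q^\varphi$ (see [11, 13]), imposed near the face $\varphi$. Nothing further is prescribed where several stations are empty.

### 2.3 Main result

The $\ell_1$ distance of $x\in\mathbb R^N_+$ from $\mathcal S$ is
$$
F(x)=\sum_jF_j(x),\qquad F_j(x)=\sum_{k\in\mathcal C_j}x_k-\max_{k\in\mathcal C_j}x_k .
$$
The remaining hypotheses concern the critical network.

**(A2)** There is $T_0\ge1$ such that, for every $\varepsilon>0$,
$$
\lim_{y\to\infty}\ \sup_{x:F(x)\le y}\mathbb P_x\big(F(Q(T_0y))>\varepsilon y\big)=0 .
$$

**(A3)** A job arriving from outside can reach any given class $k$, with positive probability, without visiting station $s(k)$ earlier.

To define $q$, we introduce the *$\beta$-network* for a partial labeling $\beta$. This is the critical network in which each frozen class is always treated as nonempty and longer than every other queue of its station. The frozen coordinates take values in $\mathbb Z$ and do not affect the dynamics. Equations (2.1) and (2.2) still hold, with $I_i=0$ for frozen $i$.

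Let $\varphi$ be a face with active station $j$. Let $\xi$ be the Markov chain formed by the coordinates of the $\varphi$-network that are not frozen, and put $V(\xi)=v^\varphi\cdot\xi$. Fix $\kappa\ge1$ so large that, for each $k\in\mathcal C_j$, $V$ is positive on
$$
D_k=\{\xi:\xi_k>\kappa(|\xi|-\xi_k)\}.
$$
Put $g_k=V\mathbf 1_{D_k}$. With $\tau_0^+$ the first return time to $0$ after leaving it, set
$$
q_k^\varphi=\frac{\lim_{t\to\infty}\mathbb E_0\big[g_k(\xi(t));\,t<\tau_0^+\big]}{\mathbb E_0\big[I_j(\tau_0^+)\big]},\qquad k\in\mathcal C_j.\tag{2.3}
$$

**Theorem 2.2.** *Assume (A1)–(A3).*

*i. For each face $\varphi$, (2.3) defines a probability vector with strictly positive entries.*

*ii. From every point of $\mathcal S$, a Walsh reflected Brownian motion $(Q,X)$ with data $(H,b,\Gamma,q)$ exists and is unique in law. The process $Q$ is strong Markov, and its law is continuous in the starting point.*

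*iii. If $\hat Q^r(0)\Rightarrow Q(0)\in\mathcal S$, then $\hat Q^r\Rightarrow Q$.*

The next theorem gives explicit classes of networks to which this applies. Define the peak inflow rates and the peak load matrix by
$$
\lambda_k^*=\alpha_k+\sum_{i\in[J]}\max_{l\in\mathcal C_i}\mu_lP_{lk},\qquad 
G_{ji}=\sum_{k\in\mathcal C_j}m_k\max_{l\in\mathcal C_i}\mu_lP_{lk}.
$$

**Theorem 2.3.** *The following hold for every tie breaking rule.*

*i. Suppose the network is feedforward, that is, $s(k)<s(l)$ whenever $k,l\in[N]$ and $P_{kl}>0$. Then (A1)–(A3) hold for all weights $w$.*

*ii. Suppose that $w=m$, that $G$ has spectral radius less than one, and that*
$$
\sum_{k\in\mathcal C_j\setminus\{l\}}m_k\lambda^*_k<1\qquad\text{for all }j\in[J],\ l\in\mathcal C_j.\tag{2.4}
$$
*Then (A1) and (A2) hold.*

**Remark 2.4.**

(a) Suppose that the service rate and routing probabilities of a class depend only on its station. Then $\lambda^*=\lambda$, and $G$ is similar to the transposed routing matrix of the stations. So the inequalities in Theorem 2.3(ii) hold, however strong the feedback. They persist under small changes of $(\alpha,\mu,P)$.

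(b) Consider the symmetric Rybko–Stolyar network [25]. It has routes $1\to2$ and $3\to4$, stations $\{1,4\}$ and $\{2,3\}$, and $m_1=m_3$, $m_2=m_4$, $\alpha_1=\alpha_3$. Here (A3) holds, and the conditions of Theorem 2.3(ii) reduce to $m_2<m_1$. Freezing classes 1 and 3 gives $\det H_\beta=m_1^2-m_2^2$, so this is exactly the range in which (A1) holds. For $m_2>m_1$, (A2) fails as well. With these two classes frozen, queue 2 grows linearly with positive probability, contrary to Lemma 3.2 below.

(c) Even the station totals need not form an SRBM. Take $\mathcal C_1=\{1,2\}$, $\mathcal C_2=\{3\}$, $\alpha=(1,1,0)$, $\mu=(2,2,1)$, and $P_{13}=1$ as the only internal route. Use equal weights, even tie breaking and $b=0$. By symmetry, $Q_1-Q_2$ is a Brownian motion in the limit. By (W1), while $Q_3>0$ its quadratic variation grows at rate $4$ when $Q_1>0$, and at rate $2$ when $Q_2>0$.

## 3 Proof of the main result

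We state two lemmas and three propositions, and deduce Theorem 2.2 in §3.1. They are proved in §§3.2–3.5. Theorem 2.3 is proved in §3.6.

All five statements concern $\beta$-networks with the critical rates. In them, $\hat Q^r,\hat M^r_a,\hat I^r$ denote $Q,M_a,I$ with time multiplied by $r^2$ and space divided by $r$.

Let $\mathcal S^\beta$ be the set of $x\in\mathbb R^N$ such that:

- at each frozen station, $x$ vanishes off the frozen class, whose coordinate may be any real number;
- at each active station, $x$ is nonnegative and has at most one nonzero coordinate.

Let $F_\beta$ be the $\ell_1$ distance from $\mathcal S^\beta$. It does not depend on the frozen coordinates.

A *$\beta$-solution* is a pair $(Q,X)$ as in Definition 2.1, with $b=0$ and the following changes. The state space is $\mathcal S^\beta$, and $Y_i=0$ for frozen $i$. Condition (W2) is imposed only for faces that extend $\beta$, and positivity is not required of the classes frozen by $\beta$.

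**Lemma 3.1.** *Assume (A1). Let $\delta>0$, and let $x$ be a càdlàg path on a compact interval $\mathcal T$ whose non-frozen coordinates are nonnegative. Suppose that its jumps and $F_\beta(x)$ are bounded by $\delta$. Suppose also that $Hx=z+y$, where $y_i$ is constant for frozen $i$, and, for active $j$, $y_j$ is constant on intervals on which station $j$ is nonempty. Then*
$$
\operatorname{osc}(x,\mathcal T)\le C\big(\operatorname{osc}(z,\mathcal T)+\delta\big),
$$
*where $C$ depends only on $H$ and the partition into stations.*

**Lemma 3.2.** *Assume (A2). In the $\beta$-network:*

*i. For $p\ge1$, $\ \mathbb E_x\sup_{s\le t}F_\beta(Q(s))^p\le C_p(F_\beta(x)^p+1+t)$.*

*ii. There is $L_0$ such that $\sigma=\inf\{t:F_\beta(Q(t))\le L_0\}$ satisfies $\mathbb E_x\sigma^2\le C(1+F_\beta(x))^2$.*

The three propositions assume (A1)–(A3).

**Proposition 3.3.** *Let $\varphi$ be a face with active station $j$, and let $k\in\mathcal C_j$.*

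*i. Formula (2.3) defines a number $q_k^\varphi\in(0,\infty)$.*

*ii. Start the $\varphi$-network at $x^r$, where $F_\varphi(x^r)=o(r)$. There are martingales $Z^r_k$, with $\mathbb E Z_k^r(t)^2\le C(1+t)$ and $C$ independent of $x^r$, such that*
$$
v_k^\varphi\big(\hat Q_k^r-\hat Q^r_k(0)\big)-q_k^\varphi\hat I_j^r-Z_k^r\to0
$$
*locally uniformly, in probability.*

**Proposition 3.4.** *Each $q^\varphi$ sums to one. Start the $\beta$-network at $x^r$, where $x^r/r\to x\in\mathcal S^\beta$. Then $(\hat Q^r,(\hat M^r_a)_a)$ is $\mathcal C$-tight, and $r^{-2}\int_0^{r^2t}\gamma_a(Q)\,ds\to\bar\gamma_at$ in probability.*

*In any limit point $(Q,(W_a)_a)$, the $W_a$ are independent driftless Brownian motions with variances $\bar\gamma_a$ for the joint filtration. With $X=H\sum_a\Delta_aW_a$, the pair $(Q,X)$ is a $\beta$-solution from $x$.*

**Proposition 3.5.** *For every $\beta$ and $x\in\mathcal S^\beta$, the $\beta$-solution from $x$ is unique in law, and its law is continuous in $x$.*

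### 3.1 Proof of Theorem 2.2

Part (i) is contained in Propositions 3.3 and 3.4.

For uniqueness, take a Walsh reflected Brownian motion with drift $b$. On $[0,T]$, remove the drift by Girsanov's theorem. The density is a function of $X(T)$, and (W1) and (W2) are preserved. Continue the process after $T$ by a driftless solution. Proposition 3.5 with $\beta=\emptyset$ determines the resulting law, and hence the original law on $[0,T]$.

For convergence, it suffices by conditioning to consider deterministic initial states with $x^r/r\to x\in\mathcal S$. The event rates of the $r$-th network are $(1+\eta_a^r/r)\gamma_a$. Here $\eta_a^r\to\eta_a$, and $\eta_a$ equals $\hat\alpha_k/\alpha_k$ for an arrival and $\hat\mu_k/\mu_k$ for a service completion. By Taylor expansion and Proposition 3.4, the likelihood ratio on $[0,r^2T]$ with respect to the critical network satisfies
$$
\log L^r=\sum_a\Big(\eta_a\hat M_a^r(T)-\tfrac12\eta_a^2\bar\gamma_aT\Big)+o(1)
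$$
in probability.

Along a subsequence, $(\hat Q^r,\hat M^r,L^r)$ converges under the critical law to $(Q,W,L)$. Since $\mathbb EL^r=\mathbb EL=1$, the $L^r$ are uniformly integrable. So the $r$-th networks converge on $[0,T]$ to the law tilted by $L$. Under that law $W_a$ has drift $\eta_a\bar\gamma_a$, and $X$ has drift $H\sum_a\Delta_a\eta_a\bar\gamma_a=b$. Conditions (W1) and (W2) are again preserved. Together with uniqueness, this proves existence and part (iii).

The conditional law of a solution after a stopping time is the law of a solution. Uniqueness therefore gives the strong Markov property. Finally, convergence holds along every sequence $x^r/r\to x$, and a diagonal argument gives continuity in $x$. ∎

### 3.2 Oscillations and the distance from the state space

**Proof of Lemma 3.1.** We use induction on the number of active stations. Put $d=\operatorname{osc}(z,\mathcal T)+\delta$. Let $C'$ be a constant valid for all proper extensions of $\beta$, with $C'=0$ if there are none. Let $\sigma$ be the first time at which a class $k$ of an active station has $x_k\ge(C'+3)d$.

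Before $\sigma$, every non-frozen coordinate lies in $[0,(C'+3)d]$. The rows of $Hx=z+y$ indexed by $B$, together with the invertibility of $H_\beta$, bound the oscillation of the frozen coordinates by $Cd$. This also settles the case of no active stations.

After $\sigma$, as long as $x_k>\delta$, class $k$ is the largest at its station and that station is nonempty. The path then satisfies the hypotheses for $\beta\cup k$, so it oscillates by at most $C'd$. Thus $x_k\ge3d$ during this time, and one jump cannot bring it down to $\delta$. The bound $C'd$ therefore holds until the end of $\mathcal T$. Adding the jump at $\sigma$ completes the proof. ∎

**Proof of Lemma 3.2.** Condition (A2) holds for the $\beta$-network, with $F_\beta$ in place of $F$. To see this, add $n$ to the frozen coordinates of the initial state and let $n\to\infty$. On a fixed time interval, the critical network then agrees with the translated $\beta$-network, and $F$ with $F_\beta$, with probability tending to one.

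Define sampling times by
$$
\theta_0=0,\qquad f_n=1+F_\beta(Q(\theta_n)),\qquad \theta_{n+1}=\theta_n+T_0f_n .
$$
Write $\mathbb E_n$ for conditional expectation at $\theta_n$, and let $\Lambda_n$ count the events in $(\theta_n,\theta_{n+1}]$. Conditionally, $\Lambda_n$ is dominated by a Poisson variable of mean $Cf_n$. On this interval $1+F_\beta\le f_n+2\Lambda_n$. Combining these facts with (A2), for every $p\ge1$,
$$
\mathbb E_n(\Lambda_n/f_n)^p\le C_p,\qquad \mathbb E_n(f_{n+1}/f_n)^p\to0\quad\text{uniformly as }f_n\to\infty.\tag{3.1}
$$
In particular, $\mathbb E_nf_{n+1}^p\le f_n^p/2$ when $f_n$ exceeds a constant depending on $p$. Hence
$$
\mathbb E f_n^p\le2^{-n}f_0^p+C_p.\tag{3.2}
$$
Since $\theta_n\ge n$, the supremum in (i) is at most $\sum_{n\le t}(f_n+2\Lambda_n)^p$. This proves (i).

Let $L_0$ be the threshold above for $p=2$, and let $n_*$ be the first $n$ with $f_n\le L_0$. Then $\|f_n\mathbf 1_{\{n<n_*\}}\|_{L^2}\le2^{-n/2}f_0$. Since $\sigma\le T_0\sum_{n<n_*}f_n$, part (ii) follows. ∎

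### 3.3 The angular distribution on a face

Fix a face $\varphi$ with active station $j$, and omit $\varphi$ from the notation. Thus
$$
F(\xi)=|\xi|-\max_{k\in\mathcal C_j}\xi_k .
$$
Let $\mathcal L$ be the generator of $\xi$, and let $\chi(\xi)$ indicate that station $j$ is empty. By (2.2), $\mathcal LV=\chi$. Moreover,
$$
V\ge-CF,\qquad |g_k-v_k\xi_k|\le CF,\qquad \sum_a\gamma_a(v\cdot\Delta_a)^2\ge c.\tag{3.3}
$$
The first two bounds follow from the definitions. For the third, service completions at $j$ contribute $-1$ to the drift of $V$ when $j$ is busy, and the total drift is $1$ when $j$ is idle. Since the rates are bounded, Cauchy–Schwarz gives the bound in both cases.

Define the set of *undecided* states
$$
\mathcal U=\{\xi:|\xi|\le(\kappa+2)(1+F(\xi))\}.
$$
If $\xi\notin\mathcal U$, then station $j$ is busy, and $\xi$ and all states reachable in one event lie in the same set $D_l$. The sets $D_l$ are disjoint. Consequently,
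$$
|\mathcal Lg_k|+\chi\le C(1+|\xi|)\mathbf 1_{\mathcal U}.\tag{3.4}
$$

The state $0$ can be reached from every state. To see this, assign to each job in $\xi$ its least number of routing steps to the exit or to a frozen class. If $\xi\neq0$, some such job is in service, and the sum of these numbers decreases at a positive rate. Let $\tau_0$ be the hitting time of $0$.

**Lemma 3.6.** *One has $\tau_0<\infty$ almost surely. For every $L$,*
$$
\sup_{x:F(x)\le L}\mathbb E_x\int_0^{\tau_0}(1+|\xi|)^3\mathbf 1_{\mathcal U}(\xi)\,dt<\infty .
$$

**Proof.** Let $\omega=(1+|\xi|)^{-3}$. Fix $\bar n$ and put $\vartheta=\theta_{\bar n}\wedge\tau_0$, with the sampling times of §3.2. Define
$$
E_1=\mathbb E_x\int_0^\vartheta(1+F)^6\omega\,dt,\qquad E_2=\mathbb E_x\int_0^\vartheta\omega\,dt,\qquad E_3=\mathbb E_xI_j(\vartheta).
$$
These are finite by (3.1) and (3.2). We prove that, for every $d\ge1$,
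$$
E_1\le C(1+E_2),\qquad E_2\le C(1+E_3),\qquad E_3\le C_d+Cd^{-3}E_1.\tag{3.5}
$$
The constants may depend on $L$, but not on $x$ or $\bar n$, and only $C_d$ depends on $d$.

*First inequality.* Put $\Psi_n=f_n^7\omega(\theta_n)$. Each event changes $|\xi|$ by at most one, and $F\le|\xi|$. Thus, for $t\in[\theta_n,\theta_{n+1}]$,
$$
\omega(t)\le\omega(\theta_n)\Big(1+\frac{\Lambda_n}{1+F(\xi(t))}\Big)^3 .
$$
It follows that $(1+F)^6\omega\le\omega(\theta_n)(f_n+3\Lambda_n)^6$ on this interval, and that
$$
\frac{\Psi_{n+1}}{\Psi_n}\le\Big(\frac{f_{n+1}}{f_n}\Big)^4\Big(1+\frac{3\Lambda_n}{f_n}\Big)^3 .
$$
By (3.1),
$$
\mathbb E_n\int_{\theta_n}^{\theta_{n+1}}(1+F)^6\omega\,dt\le C\Psi_n,\qquad \mathbb E_n\Psi_{n+1}\le\tfrac12\Psi_n+C\omega(\theta_n).
$$
Multiply by $\mathbf 1_{\{\theta_n<\tau_0\}}$, take expectations and sum. This gives
$$
E_1\le C+C\sum_{n<\bar n}\mathbb E_x[\omega(\theta_n);\theta_n<\tau_0].
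$$
With conditional probability at least $c$, no event occurs in $(\theta_n,\theta_n+1]$. So the last sum is at most $CE_2$.

*Second inequality.* For $d\ge1$, put $d'=d+\max_a|v\cdot\Delta_a|$. Let $\psi$ be the convex $C^1$ function that vanishes on $[d',\infty)$ and has $\psi''=\mathbf 1_{[-d',d']}$. Then $|\psi'|\le2d'$ and $0\le\psi(z)\le2d'^2+2d'z^-$. By (3.3),
$$
\mathcal L(\psi\circ V)\ge c\mathbf 1_{\{|V|\le d\}}-2d'\chi .
$$
Also $\mathbb E_xV(\xi(\vartheta))^-\le C\,\mathbb E_xf_{\bar n}\le C$, by (3.2) and (3.3). Dynkin's formula yields
$$
\mathbb E_x\int_0^\vartheta\mathbf 1_{\{|V|\le d\}}\,dt\le Cd^2(1+E_3).\tag{3.6}
$$
Since $|V|\le C|\xi|$, summing over dyadic $d$ gives $E_2\le C(1+E_3)$.

*Third inequality.* The set $\{|\xi|\le d\}$ is finite, and $0$ can be reached from each of its points. So the expected time spent in it before $\tau_0$ is at most $C_d$. In an idle state outside this set, $F=|\xi|$, and hence $(1+F)^6\omega\ge d^3$.

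This proves (3.5). Taking $d$ large bounds $E_1,E_2,E_3$ uniformly in $x$ and $\bar n$. Let $\bar n\to\infty$. On $\mathcal U$ we have $(1+|\xi|)^3\le C(1+F)^6\omega$, which gives the stated estimate.

We have also shown that $I_j(\tau_0)<\infty$ almost surely. By (3.6), $V$ spends finite time in each bounded interval before $\tau_0$. The martingale $V(\xi)-I_j$ has bounded jumps, and its bracket diverges by (3.3). It therefore has upper limit $+\infty$ and lower limit $-\infty$. On $\{\tau_0=\infty\}$, $V$ would visit a fixed bounded interval at arbitrarily large times. Since the jump rates are bounded, it would spend infinite time there. Hence $\tau_0<\infty$ almost surely. ∎

**Proof of Proposition 3.3.** i. Since $\mathcal LV(0)=1$, the chain leaves $0$, and it does so to a state with $|\xi|=1$. By Lemma 3.6 and (3.4), the cycles between visits to $0$ are finite and i.i.d. The integral of $|\mathcal Lg_k|+\chi$ over a cycle has finite mean. Dynkin's formula and dominated convergence show that the limit in (2.3) exists, and that
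$$
\mathbb E_0\int_0^{\tau_0^+}(\mathcal Lg_k-q_k\chi)\,dt=0.\tag{3.7}
$$

For positivity, note that $F(ne_k)=0$. The same argument gives
$$
\lim_{t\to\infty}\mathbb E_{ne_k}g_k(\xi(t\wedge\tau_0))\ge v_kn-C,
$$
which is positive for large $n$. By (A3), the state $ne_k$ can be reached from $0$. Indeed, move one job at a time along a route to $k$ that avoids station $j$ until its last step, starting from the last frozen class on the route if there is one. Since $g_k\ge0$, the strong Markov property and Fatou's lemma give $q_k>0$.

ii. Let $\sigma$ be as in Lemma 3.2(ii), so that $\mathbb E\sigma=o(r)$. The changes of $Q$ and $I$ on $[0,\sigma]$ are $o(r)$ in probability. Let $Z_k^r$ vanish until time $\sigma/r^2$, and afterwards put
$$
rZ_k^r(t)=g_k(\xi(r^2t))-g_k(\xi(\sigma))-\int_\sigma^{r^2t}\mathcal Lg_k\,ds .
$$
The bracket of the unscaled martingale has rate at most $C+C(1+|\xi|)^2\mathbf 1_{\mathcal U}$. The expected number of cycles begun in time $t$ is at most $1+Ct$. Lemma 3.6 thus gives $\mathbb EZ_k^r(t)^2\le C(1+t)$.

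Lemma 3.2(i) with $p=3$ gives $\sup_{t\le r^2T}F(\xi(t))=o(r)$ in probability. In view of (3.3), it remains to prove that
$$
\sup_{\sigma\le t\le r^2T}\Big|\int_\sigma^t(\mathcal Lg_k-q_k\chi)\,ds\Big|=o(r)\quad\text{in probability}.\tag{3.8}
$$
The part before the first visit to $0$ after $\sigma$ has bounded mean, by Lemma 3.6. By (2.2) and Lemma 3.1, $I_j(r^2T)/r$ is tight. The idle times of the cycles are positive and i.i.d., so the number of cycles begun by time $r^2T$, divided by $r$, is also tight.

By (3.7) and the strong law, the largest absolute partial sum over the first $n$ cycles is $o(n)$. By integrability, so is the largest integral of $|\mathcal Lg_k-q_k\chi|$ over one of these cycles. This proves (3.8). ∎

### 3.4 Identification of the limit points

**Proof of Proposition 3.4.** The $\hat M_a^r$ are $\mathcal C$-tight, because the event rates are bounded. Lemma 3.2(i) with $p=3$ shows that $F_\beta(\hat Q^r)\to0$ locally uniformly, in probability. Applying Lemma 3.1 to (2.2) gives $\mathcal C$-tightness of $\hat Q^r$, with limits in $\mathcal S^\beta$.

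Dividing (2.1) by $r^2$ now gives $r^{-2}\int_0^{r^2t}u(Q)\,ds\to\rho t$. Thus the bracket of $\hat M^r_a$ converges to $\bar\gamma_at$, and the cross brackets vanish. Uniform integrability and Lévy's theorem give the assertion about the $W_a$. By (2.2), $\hat I^r$ converges to $Y$, and (W1) follows.

To prove (W2), suppose first that $\beta=\varphi$ is a face with active station $j$. By Proposition 3.3,
$$
Z_k=v_k(Q_k-Q_k(0))-q_kY_j,\qquad k\in\mathcal C_j,
$$
is a continuous martingale. Also,
$$
\sum_{k\in\mathcal C_j}v_kQ_k=V(Q(0))+h\cdot X+Y_j .\tag{3.9}
$$
Hence $(1-\sum_kq_k)Y_j$ is a continuous martingale of finite variation, and so it vanishes. Since the left side of (3.9) is nonnegative, $Y_j$ is not identically zero. Therefore $\sum_kq_k=1$.

On each interval where $Q_k>0$, (3.9) shows that $Z_k-h\cdot X$ is constant. The occupation formula for the semimartingale $Q_k$ gives $\int\mathbf 1_{\{Q_k=0\}}\,d\langle Z_k\rangle=0$. Together these imply $Z_k=\int\mathbf 1_{\{Q_k>0\}}\,d(h\cdot X)$, which is (W2).

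For general $\beta$, fix a face $\varphi$ extending it and a rational $s\ge0$. At time $r^2s$, start a $\varphi$-network $\tilde Q$. Its initial state is $Q(r^2s)$ if $F_\varphi$ and $F_\beta$ agree at that state, and is $0$ otherwise. In the first case, let the two networks perform the same events as long as every class frozen by $\varphi$ but not by $\beta$ is strictly longest at its station. Their rates agree during this time. Otherwise let them evolve independently.

At its starting time, $F_\varphi(\tilde Q)=o(r)$ in probability. Take a joint subsequential limit of the two scaled networks and their martingales. The preceding argument applies in the joint filtration, so the limit of $\tilde Q$ satisfies (W2) from time $s$ on.

Suppose that the additionally frozen coordinates of the limit $Q$ are positive on $[s,t]$. Since $F_\beta(\hat Q^r)\to0$, the two limit paths coincide on $[s,t]$, and so do the increments of their processes $X$ and $Y$. Locality of stochastic integrals gives (W2) for $Q$ on $[s,t]$. Continuity removes the restriction to rational $s$. ∎

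### 3.5 Uniqueness and the exit measure from a corner

Three operations preserve the class of $\beta$-solutions, directly from the definition:

- conditioning and restarting at a finite stopping time;
- continuing a stopped solution by a measurable family of solutions;
- Brownian scaling, and translation of the frozen coordinates.

Let $\mathcal A$ be the set of active stations, and write $x_{\mathcal A}$ for the coordinates of their classes. Let $\mathcal S_\delta\subset\mathcal S^\beta$ be the set where every active station holds at least $\delta$.

**Lemma 3.7.** *Every $\beta$-solution satisfies*
$$
\mathbb E\int_0^t\mathbf 1_{\{Q(s)\notin\mathcal S_\delta\}}\,ds\le C\delta\sqrt t .
$$

**Proof.** If $Q(s)\notin\mathcal S_\delta$, then $|v^\varphi\cdot Q(s)|\le C\delta$ for some face $\varphi$ extending $\beta$. For each such face,
$$
v^\varphi\cdot Q=v^\varphi\cdot Q(0)+h^\varphi\cdot X+h^\varphi\cdot Y
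$$
is a continuous semimartingale whose bracket grows at a constant positive rate. Letting $\delta\downarrow0$ in Lemma 3.1 gives
$$
\operatorname{osc}(Q,[0,t])+|Y(t)|\le C\operatorname{osc}(X,[0,t]).\tag{3.10}
$$
Since $Y$ is nondecreasing, Tanaka's formula bounds the expected local time of $v^\varphi\cdot Q$ at every level by $C\sqrt t$. Apply the occupation formula and sum over the faces. ∎

**Proof of Proposition 3.5.** We use induction on $|\mathcal A|$. For a given $\beta$, Proposition 3.4 gives existence. Once uniqueness is known, it also gives convergence along every sequence $x^r/r\to x$, and hence continuity in $x$. So only uniqueness needs proof. If $\mathcal A=\emptyset$, the frozen coordinates have increments $H_\beta^{-1}X$, and we are done.

Let $\mathcal A\ne\emptyset$, and put $\mathcal O=\{x:x_{\mathcal A}=0\}$. Define the radius $R(x)=|x_{\mathcal A}|$ if $|\mathcal A|\ge2$, and $R(x)=v^\beta\cdot x$ if $|\mathcal A|=1$. Let $\zeta$ be the hitting time of $\mathcal O$, and let $\tau(d)$ be the first time at which $R(Q)\ge d$. By Lemma 3.7, $\tau(d)<\infty$ almost surely.

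*Step 1. The law up to $\zeta$.* Start outside $\mathcal O$. Choose the largest active coordinate $k$, and stop when it has halved. Continuing by a $(\beta\cup k)$-solution produces a $(\beta\cup k)$-solution. By induction, the stopped law is therefore unique and measurable in the starting point.

Repeat this procedure. If the stopping times accumulate at a finite time, continuity forces the largest active coordinate to tend to zero, so that time is $\zeta$. Hence the law of $(Q,X)$ up to $\zeta$ is unique. This family of killed laws is measurable and strong Markov, and it is invariant under scaling and under translation of the frozen coordinates.

*Step 2. Exit from a face.* For a solution associated with a face, starting with $V(Q(0))=d_0<d$, stop when $V(Q)$ reaches $d$. By (3.9) and optional stopping, $\mathbb EY_j=d-d_0$ at that time. Condition (W2) then gives
$$
d\;\mathbb P(\text{the exit is on ray }k)=v_kQ_k(0)+q_k(d-d_0).\tag{3.11}
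$$
In particular, if $|\mathcal A|=1$, the law of $Q_{\mathcal A}(\tau(d))$ is the same for all solutions starting in $\mathcal O$. Steps 3 and 4 prove this for $|\mathcal A|\ge2$.

*Step 3. Bounds on a killed kernel.* Let $\Sigma$ be the set of active configurations of radius one. For a Borel set $E\subset\Sigma$ and $0<R(x)<2$, put
$$
K(x,E)=\mathbb P_x\big(Q_{\mathcal A}(\tau(2))/2\in E,\ \tau(2)<\zeta\big).
$$
This is well defined by Step 1, and depends only on $x_{\mathcal A}$. Let $\Omega_\delta=\mathcal S_\delta\cap\{1/2\le R\le3/2\}$. We claim that
$$
\sup_{x\in\Omega_\delta}K(x,E)\le C_\delta\inf_{x\in\Omega_\delta}K(x,E),\tag{3.12}
$$
with $C_\delta$ independent of $E$.

Inside one open orthant, $Q_{\mathcal A}$ is a nondegenerate Brownian motion. So $K(\cdot,E)$ is nonnegative and harmonic for a constant coefficient elliptic operator on the part of that orthant where $R<2$. Harnack's inequality compares its values on compact subsets.

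Now take two orthants that differ only at station $j$, where their classes are $k$ and $l$. Let $\varphi$ be their common face. Choose a point $x^0$ of radius one on this face, with equal contents at the other active stations. These contents are at least $1/J$. Start a $\varphi$-solution at $x^0+(\varepsilon/v_k^\varphi)e_k$, and stop it when $v^\varphi\cdot Q=2\varepsilon$. By (3.11), it stops on ray $l$ with probability $q_l^\varphi/2>0$.

By scaling, its maximal displacement up to that time has the law of $\varepsilon$ times a fixed finite random variable. Fix a small $\varepsilon$. With probability at least $q_l^\varphi/4$, the process stops on ray $l$ and stays within distance $1/(2J)$ of $x^0$ throughout. Until it leaves this neighborhood, a $\beta$-solution has the same law, by the continuation argument of Step 1.

Thus the value of $K(\cdot,E)$ at a fixed point of the first orthant is at least $q_l^\varphi/4$ times its infimum on a fixed compact subset of the second. Any two orthants are linked by finitely many changes at single stations. This proves (3.12).

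Next, for every $\eta>0$ there is $\delta>0$ such that, from any point of $\Sigma$, the process reaches $\Omega_\delta$ before $R$ leaves $(1/2,3/2)$ with probability at least $1-\eta$. Indeed, by (3.10), choose $t$ so small that $R$ leaves this interval by time $t$ with probability at most $\eta/2$. By Lemma 3.7, the probability of avoiding $\mathcal S_\delta$ up to time $t$ is at most $C\delta/\sqrt t$.

Fix a point of radius one in an open orthant, and let $\nu_0$ be the nonzero measure $K$ from that point, normalized to have mass one. The last estimate, (3.12) and the strong Markov property give, for $x\in\Sigma$,
$$
c_0\nu_0\le K(x,\cdot)\le C_\eta\nu_0+K'_\eta(x,\cdot),\qquad K'_\eta(x,\Sigma)\le\eta .\tag{3.13}
$$
Here $\eta>0$ is arbitrary, while $c_0>0$ is obtained once, from $\eta=1/2$.

*Step 4. Exit from a corner.* Regard $K$ as a sub-Markov kernel on $\Sigma$. Put $a_n=\nu_0K^n1$ and $b_n=\sup_\Sigma K^n1$. By (3.13),
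$$
a_{n+1}\ge c_0a_n,\qquad b_{n+1}\le C_\eta a_n+\eta b_n .
$$
With $\eta=c_0/2$ this gives $b_{n+1}/a_{n+1}\le C+\tfrac12b_n/a_n$. Hence $b_n\le Ca_n$ for all $n$. The Markov kernels
$$
K_i(x,dy)=\frac{K(x,dy)\,K^i1(y)}{K^{i+1}1(x)}
$$
dominate the measure $c_0\nu_0(dy)K^i1(y)/b_{i+1}$. This measure does not depend on $x$, and since $b_{i+1}\le b_i$, its mass is at least some $c_1>0$ independent of $i$.

Suppose that $\nu$ is a finite measure with $\nu K^n1=1$. Then $\nu K^n=\tilde\nu K_{n-1}\cdots K_0$, where $\tilde\nu=(K^n1)\nu$ is a probability measure. By Doeblin's coupling, any two measures of this form are within total variation distance $(1-c_1)^n$.

Now take any solution starting in $\mathcal O$, and put $\varepsilon=2^{-n}d$. Let $\sigma_1=\tau(\varepsilon)$. Let $\zeta_i$ be the first return to $\mathcal O$ after $\sigma_i$, and let $\sigma_{i+1}$ be the next time at which the radius reaches $\varepsilon$. Decompose according to the interval $(\sigma_i,\zeta_i)$ that contains $\tau(d)$. By Step 1 and scaling, the law of $Q_{\mathcal A}(\tau(d))/d$ is $\nu K^n$, where
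$$
\nu=\sum_i\mathbb P\big(Q_{\mathcal A}(\sigma_i)/\varepsilon\in\cdot\,,\ \sigma_i<\tau(d)\big).
$$
This measure is finite, because $\nu K^n1=1$ and $K^n1\ge c_0^n$. Since $n$ is arbitrary, all solutions starting in $\mathcal O$ have the same exit law.

*Step 5. The whole path.* Let $|\mathcal A|\ge1$, start in $\mathcal O$, and define $\sigma_i,\zeta_i$ as above for an arbitrary $\varepsilon>0$. Consider the pieces of $Q_{\mathcal A}$, together with the increments of $X$, on the intervals $[\sigma_i,\zeta_i]$. By Steps 1, 2 and 4, they are i.i.d., the sequence ending if some piece has infinite length. Their law is the same for all solutions. So is the law of their concatenation $(Q^\varepsilon_{\mathcal A},X^\varepsilon)$, in which the increments of $X$ are added.

On the deleted set $\mathcal D_\varepsilon$ of times we have $R(Q)\le\varepsilon$. By Lemma 3.7, the expected length of $\mathcal D_\varepsilon\cap[0,t]$ tends to zero as $\varepsilon\downarrow0$. By Doob's inequality, $\int\mathbf 1_{\mathcal D_\varepsilon}\,dX\to0$ locally uniformly, in probability. Hence $(Q^\varepsilon_{\mathcal A},X^\varepsilon)\to(Q_{\mathcal A},X)$ in the same sense, and the law of $(Q_{\mathcal A},X)$ is unique.

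The frozen coordinates are recovered from the rows of $HQ=HQ(0)+X+Y$ indexed by $B$, because $Y$ vanishes in these rows and $H_\beta$ is invertible. For a general starting point, apply Step 1 and restart at $\zeta$. ∎

### 3.6 Verification of the hypotheses

**Proof of Theorem 2.3(i).** Each $H_\beta$ is triangular with diagonal entries $m_{\beta_i}$, which gives (A1). Condition (A3) follows from $\lambda>0$.

We prove (A2) by induction on $J$. The first $J-1$ stations form an autonomous network $Q'$, empty if $J=1$. Let $F'$ be its distance function and $T'$ its constant in (A2). Lemmas 3.1 and 3.2 apply to $Q'$.

Suppose $F(Q(0))\le y$, and put $\mathcal T=[T'y,Ty]$, with $T$ to be chosen. Below, $o(y)$ is meant in probability, uniformly in the initial state, and the constants $c,C,C_1,C_2$ do not depend on $T$.

By (A2) and Lemma 3.2(i) with $p=2$, $\sup_{\mathcal T}F'=o(y)$. Lemma 3.1 then gives $\operatorname{osc}(Q',\mathcal T)=o(y)$. The workload $U=\sum_{k\in\mathcal C_J}m_kQ_k$ differs from $(HQ)_J$ by a linear function of $Q'$. Therefore
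$$
\operatorname{osc}(U-I_J,\mathcal T)=o(y).\tag{3.14}
$$
Since the event rates are bounded, $F_J(Q(T'y))\le C_1y$ with probability tending to one.

Call an interval *contested* if $F_J>0$ throughout it, that is, if at least two classes at station $J$ are nonempty. Let $D=\max_{k\in\mathcal C_J}w_kQ_k$. We claim that, uniformly over contested intervals $[s,t]\subset\mathcal T$,
$$
D(t)-D(s)\ge c(t-s)-o(y).\tag{3.15}
$$

On a contested interval $D$ cannot decrease, since the queue in service is no longer than some other queue. Generate the service completions at station $J$ by thinning an independent Poisson clock of rate $\max_k\mu_k$. Call an interval *successful* if every class of $\mathcal C_J$ receives an arrival during it and this clock does not ring. On a successful part of a contested interval, $D$ increases by at least $\min_kw_k$.

There are $t_0,p_0>0$ such that $[0,t_0]$ is successful with probability at least $p_0$ whenever $F'(Q'(0))\le L_0$. Indeed, from such states Lemmas 3.1 and 3.2 give $Q'(t)-Q'(0)=o(t)$ uniformly, in probability. By (2.1), each upstream class $l$ receives effort $\rho_lt+o(t)$. So each $k\in\mathcal C_J$ receives $\lambda_kt+o(t)$ arrivals. Take $t_0$ large and use the independence of the clock.

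Split $\mathcal T$ into windows of length $\varepsilon y$. In each window, repeatedly wait until $F'\le L_0$ and then observe the system for time $t_0$. By Lemma 3.2(ii), the first wait is $o(y)$, and the later waits have bounded conditional second moments. Apply the weak law for martingale differences to the durations and to the successes. With probability tending to one, every full window contains at least $c\varepsilon y$ disjoint successful intervals, with $c$ independent of $\varepsilon$. Since $\varepsilon$ is arbitrary, (3.15) follows.

We next show that, uniformly over contested $[s,t]\subset\mathcal T$,
$$
t-s\le CF_J(Q(s))+o(y).\tag{3.16}
$$
Let $d$ be $F_J(Q(s))$ plus the errors in (3.14) and (3.15). Let $l$ be a class of $\mathcal C_J$ with the most jobs at time $s$, and let $C_2$ be a large constant. Note that $I_J$ is constant on $[s,t]$.

If $Q_l(s)\le C_2d$, then (3.14) gives $D(t)\le Cd$, and (3.15) implies (3.16).

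Suppose that $Q_l(s)>C_2d$. As long as $l$ is strictly longest, it is not served. By (3.14), during that time the workload of the other classes at time $t'$ is at most $Cd-m_l(Q_l(t')-Q_l(s))$, with $C$ independent of $C_2$. For large $C_2$, class $l$ therefore remains strictly longest on $[s,t]$, and $Q_l(t)-Q_l(s)\le Cd$. Since $D=w_lQ_l$ on this interval, (3.15) again implies (3.16).

Choose $T>T'+CC_1+1$. By (3.16), with probability tending to one, $F_J$ vanishes somewhere in $\mathcal T$. Any later contested interval starts with $F_J\le2$, and so has length $o(y)$. The number of events in a subinterval of $\mathcal T$ is at most $C$ times its length plus $o(y)$, uniformly. Hence $F_J(Q(Ty))=o(y)$, which proves (A2). ∎

**Proof of Theorem 2.3(ii).** For (A2), use at each station the Lyapunov function of [1],
$$
\Phi_j(x)=\sum_{k\in\mathcal C_j}m_kx_k-\max_{k\in\mathcal C_j}m_kx_k ,
$$
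which is comparable to $F_j$. Suppose $\Phi_j(x)>0$. For each class $k\in\mathcal C_j$ in service, choose a class $l(k)\ne k$ attaining the maximum. The linear function $x'\mapsto\sum_{l\in\mathcal C_j\setminus\{l(k)\}}m_lx'_l$ dominates $\Phi_j$ and agrees with it at $x$.

At $x$, the generator $\mathcal L$ of the critical network is an average, with weights $u_k(x)$, of the generators in which station $j$ works only on class $k$. In each of these, the inflow rate to any class $l$ is at most $\lambda_l^*$. By (2.4),
$$
\mathcal L\Phi_j(x)\le\sum_{k\in\mathcal C_j}u_k(x)\Big(-1+\sum_{l\in\mathcal C_j\setminus\{l(k)\}}m_l\lambda_l^*\Big)\le-c .
$$
Considering the last zero of $\Phi_j(Q)$ before $t$, if there is one, we obtain
$$
\Phi_j(Q(t))\le\max\{\Phi_j(Q(0))-ct,\ C\}+\operatorname{osc}(Z,[0,t]),
$$
where $Z$ is the martingale part of $\Phi_j(Q)$. Its bracket is at most $Ct$, so (A2) follows.

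For (A1), we first show that $H_\beta$ is nonsingular. Suppose that $z$ is supported on the frozen classes and that $(Hz)_i=0$ for $i\in B$. Put $y=A^{-1}z$. Then
$$
\sum_{k\in\mathcal C_i}y_k=0\quad(i\in B),\qquad y_k=m_k\sum_l\mu_lP_{lk}y_l\quad(k\text{ not frozen}).
$$
Let $\bar y_i$ be the sum of $|y_k|$ over the non-frozen classes of station $i$. For $i\in B$, the first identity gives
$$
\Big|\sum_{l\in\mathcal C_i}\mu_lP_{lk}y_l\Big|=\Big|\sum_{l\in\mathcal C_i\setminus\{\beta_i\}}(\mu_lP_{lk}-\mu_{\beta_i}P_{\beta_ik})y_l\Big|\le\bar y_i\max_{l\in\mathcal C_i}\mu_lP_{lk}.
$$
The same bound is immediate for $i\notin B$. Thus $\bar y\le G\bar y$. Since $G$ is nonnegative with spectral radius less than one, $\bar y=0$. Hence $y=0$ and $z=0$.

This argument does not use criticality, and it applies with $tP$ in place of $P$ for all $t\in[0,1]$. At $t=0$ the determinant is $\prod_{i\in B}m_{\beta_i}>0$. By continuity it is positive at $t=1$. ∎

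## 4 Concluding remarks

1. The weights that compare the queues are the same in all the networks $Q^r$. In [1] they are the mean service times of the $r$-th system. Weights that vary with $r$ can change the allocation at ties, and the change of measure in §3.1 does not cover this.

2. Formula (2.3) shows that $q^\varphi$ is strictly positive and depends only on the critical network. It is not a closed form, and we do not address the monotonicity questions raised in [1].

3. By Remark 2.4(b), some restriction on feedback is needed for collapse onto $\mathcal S$. We have not characterized the networks that satisfy (A2). Networks with nonexponential primitives, and convergence of stationary distributions, are also not treated here.
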